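\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\begin{center}
{\Large\bf Pseudoscalar Masses in the Color-Flavor-Locked Phase of QCD
at Next-to-Leading Order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
\noindent
The pseudogoldstone masses of color-flavor-locked quark matter are known
at leading order in the gauge coupling $g$. We obtain the next order,
which is linear in $g$, for both mass invariants, for the decay constants
and for the velocities. The results are given in closed form in terms of
the quasiparticle gaps. The octet velocity is found to differ from
$1/\sqrt3$ at this order. We also correct the leading coefficient of the
color-sextet invariant, which gives mass to the kaons when $m_u=m_d=0$ and
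$m_s\neq0$: it is larger than the published value by a factor
$4/\cosh^2(\pi/\sqrt8)\approx1.41$. The ground state and the spectrum for
this case are worked out.
\end{abstract}

\section{Introduction}

In ref.~\cite{CG2} Casalbuoni and Gatto drew attention to a difficulty in
the effective theory \cite{CG1} of the color-flavor-locked (CFL) phase
\cite{ARW}. The mass term of Son and Stephanov \cite{SS} vanishes for
$m_u=m_d=0$, although a strange quark mass alone breaks chiral symmetry.
They concluded that a second invariant, of order $m_s^2$, must be present,
and proposed the ordinary chiral mass term multiplied by
$\sqrt{\Tr M^\dagger M}$, where $M$ is the quark mass matrix.

Let us recall how the matter stands. The term of ref.~\cite{CG2} is
excluded by a discrete symmetry, as we shall see, but a second invariant
does exist. Kryjevski, Kaplan and Sch\"afer \cite{KKS} showed that it is
generated by the small color-sextet part of the condensate. The accepted
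coefficients of the two invariants are \cite{SS,Smass,KKS}
\be
a_3=\frac{3\Delta^2}{4\pi^2},\qquad
a_6=\frac{3\Delta_6^2}{8\pi^2},\qquad
\Delta_6=\frac{\sqrt2\,\ln2}{36\pi}\,g\Delta ,
\label{old}
\ee
where $\Delta$ is the antitriplet gap and the sextet gap $\Delta_6$ is
taken from ref.~\cite{Spatt}. The octet decay constant and velocity at
chemical potential $\mu$ are \cite{SS}
\be
f_\pi^2=\frac{21-8\ln2}{36\pi^2}\,\mu^2,\qquad v^2=\frac13 .
\label{oldf}
\ee
All these are leading-order expressions (see ref.~\cite{review} for a
review and ref.~\cite{axion} for a later application). We are not aware of
a calculation in QCD of the next term for any of them.

Since $\ln(\mu/\Delta)$ is of order $1/g$ \cite{Son}, a magnetic gluon loop
can give a correction of order $g$ rather than $g^2$. This is known to
affect the prefactor of the gap \cite{BLR}, and it has been applied to the
condensation energy at large isospin density \cite{Fujimoto}.

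Here we compute the corrections of order $g$ to $a_3$, $a_6$, $f_\pi$ and
$v$, and hence to the masses of the whole nonet. They are given in
eqs.~(\ref{fpi}), (\ref{vel}), (\ref{a3}) and (\ref{a6}). We also find that
$\Delta_6$ and $a_6$ in eq.~(\ref{old}) have to be changed at leading
order. The reason is that the sextet channel is repulsive, so that its gap
function has a different shape from the antitriplet one. The differential
equation for this channel appears in ref.~\cite{SW}, with a boundary
condition that admits only the zero solution. The source, proportional to
$\ln2$, was identified in ref.~\cite{Spatt}. The two have to be treated
together.

The calculation is a weak-coupling expansion at zero temperature, without
electromagnetism and without instantons, which are suppressed by a high
power of $\mu$. It relies on the published power counting for dense QCD
stated in the next section. The sign $\simeq$ will mean equality up to
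relative corrections of order $g^2$. Powers of $\ln g$ are left understood
in all error estimates.

\section{The effective theory}

We collect the pseudoscalars in a matrix $U=e^{i\chi}\Sigma$, with
$\Sigma\in SU(3)$. Under $U(3)_L\otimes U(3)_R$ one has
$U\to g_RUg_L^\dagger$ and $M\to g_LMg_R^\dagger$. The transformation
$g_L=-1$, $g_R=1$ leaves all diquark condensates unchanged. Therefore $U$
and $-U$ describe the same state, and the lagrangian is even in $U$. This
excludes the term $\sqrt{\Tr M^\dagger M}\,\Tr MU$. One has instead
\cite{CG1,SS,BS,KKS}
\begin{align}
{\cal L}&=\frac{f_\pi^2}{4}\Tr\!\left[\nabla_0\Sigma\nabla_0\Sigma^\dagger
-v^2\partial_i\Sigma\,\partial_i\Sigma^\dagger\right]
+\frac{3f_0^2}{4}\left[\dot\chi^2-v_0^2(\partial_i\chi)^2\right]+{\cal L}_M,
\label{L}\\
{\cal L}_M&=a_3\left[(\Tr MU)^2-\Tr(MU)^2\right]
-a_6\left[(\Tr MU)^2+\Tr(MU)^2\right]+{\rm h.c.}
\label{LM}
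\end{align}
For real diagonal $M$ the time derivative is
$\nabla_0\Sigma=\partial_0\Sigma+i[M^2/2\mu,\Sigma]$ \cite{BS}. The
remaining quadratic invariant, $|\Tr MU|^2$, has a coefficient of order
$\Delta^4/\mu^2$, and does not enter at any power of $g$ relative to
$\Delta^2$ \cite{Smass,KKS}.

The constants are to be matched to the theory of quarks near the Fermi
surface, which we use in Coulomb gauge. We write
\be
\gamma=\frac{g}{3\sqrt2\,\pi},\qquad N=\frac{\mu^2}{2\pi^2},\qquad
m_g^2=\frac{3g^2\mu^2}{4\pi^2},\qquad \ell=\ln2,\qquad
\theta=\frac{\pi}{2\sqrt2},
\ee
with $g$ and $M$ renormalized at a scale of order $\mu$. The following
three results are our input.

(a) At frequencies $\omega\ll m_g$ the only unsuppressed graphs are the
one-loop quark self-energy and the uncrossed ladders in the pairing and
forward channels. Corrections to the quark-gluon vertex, crossed ladders
and gluon self-interactions cost powers of $(\omega/m_g)^{1/3}$
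\cite{SchSch}. In particular $g$ does not run in this region, contrary to
the earlier proposal of ref.~\cite{BBS}. The scales between $m_g$ and $\mu$
give logarithms of $g$ only.

(b) One-gluon exchange with energy transfer $\nu$, integrated over the
scattering angle, gives for $\Delta\ll|\nu|\ll m_g$ the kernel
$D(\nu)=\ln(\Lambda/|\nu|)$, normalized as in eq.~(\ref{SD}) below
\cite{Son,Spatt,SchSch}. In the pairing channel
$\Lambda=256\pi^4(2/3)^{5/2}\mu/g^5$. In the self-energy and in the forward
channel $\Lambda$ is replaced by a scale of order $m_g$. The dependence on
$\nu$ comes from almost forward magnetic scattering, and is the same in the
$s$ and $p$ waves.

(c) At the gluon momenta that matter, $k\gg\Delta$, pairing replaces the
damping term $m_g^2|\nu|/k$ by one of order $m_g^2\Delta/k$ when
$|\nu|\lesssim\Delta$ \cite{Rischke}. The counting in (a) thus stops at
$\omega\sim\Delta$. The change in $D$ is an integrable function of
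$\nu/\Delta$, which falls as $\Delta^2/\nu^2$ up to a logarithm. Its form
will not be needed.

Consider one chirality, and regard the quark field $\psi$ as a $3\times3$
matrix with a color row index and a flavor column index. On such matrices
define $L_tY=tY$ and $R_tY=Yt$, and let $P_1$ and $P_8$ project on the
trace and on the traceless part. For the Nambu spinor
$(\psi_{\vec v},\psi^\dagger_{-\vec v})$, with $\vec v$ the Fermi velocity,
we write the inverse propagator as $\tau_3[iH(\omega)-\xi]$, where
$\xi=|\vec p\,|-\mu$ and $\omega$ is the euclidean frequency. As in the
quasiclassical theory of superconductors \cite{Eil}, we integrate over
$\xi$:
\be
\hat g(\omega)=\frac i\pi\int\frac{d\xi}{iH-\xi}=\frac{H}{\sqrt{H^2}} .
\ee
The graphs in (a) are then summed by the equation
\be
H(\omega)=\omega\tau_3+\frac{3\gamma^2}{4}\int_{-\infty}^{\infty}
d\omega'\,D(\omega-\omega')\sum_A{\cal T}_A\,\hat g(\omega')\,{\cal T}_A
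\label{SD}
\ee
and by its linearization in an external field. Here
${\cal T}_A={\rm diag}(L_{T_A},-R_{T_A})$, and the color generators satisfy
$\Tr T_AT_B=\delta_{AB}/2$.

\section{The condensates}

The CFL solution of eq.~(\ref{SD}) has the form
\be
H=\sum_{r=1,8}Z_r(\omega)\left[\omega\tau_3+d_r(\omega)\tau_1\right]P_r,
\qquad d_1=\Delta_1,\quad d_8=-\Delta_8 .
\ee
We put $E_r=(\omega^2+\Delta_r^2)^{1/2}$, $G_r=\omega/E_r$,
$F_r=\Delta_r/E_r$ and $\Phi_r=Z_r\Delta_r$. The antitriplet and sextet
components of $F$ are
\be
F_3=\frac{F_1+4F_8}{6},\qquad F_6=\frac{F_1-2F_8}{6},
\label{comp}
\ee
and likewise for $\Phi$ and for the gaps. When no argument is shown in
what follows, a gap is taken at $\omega=0$, and
\be
\Delta\equiv\Delta_3=\frac{\Delta_1+4\Delta_8}{6},\qquad
\epsilon\equiv\frac{\Delta_6}{\Delta}.
\label{Delta}
\ee
The gap functions will be seen to vary only by $O(g^2\Delta)$ on the scale
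$\omega\sim\Delta$. Hence $\Delta_1=(2+4\epsilon)\Delta$ and
$\Delta_8=(1-\epsilon)\Delta$ are the physical quasiparticle gaps to our
accuracy.

The Fierz identity for the $T_A$ reduces eq.~(\ref{SD}) to
\begin{gather}
\Phi_c=\tfrac12\eta_c\gamma^2\,D*F_c,\qquad
\eta_3=1,\quad\eta_6=-\tfrac12,\label{gap}\\
\omega(Z_1-1)=\gamma^2D*G_8,\qquad
\omega(Z_8-1)=\tfrac18\gamma^2D*(G_1+7G_8),\label{Zeq}
\end{gather}
where $*$ is the convolution in frequency. The mass terms will be
determined by the condensates
\be
\phi_c=\int_0^\infty d\omega\,F_c(\omega),\qquad c=3,6 .
\ee

We use the logarithmic variable of ref.~\cite{Son},
$x=\ln(\Lambda/\omega)$, and set $X=\ln(2\Lambda/\Delta)$. Since $G_r$
changes from $-1$ to $1$ over an interval of order $\Delta$,
eq.~(\ref{Zeq}) gives
\be
Z_r\simeq Z(\min(x,X)),\qquad Z(x)=1+2\gamma^2x .
\ee
With $y=\ln(\Lambda/\omega')$, the kernel acting on even functions is
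\be
\tfrac12\left[D(\omega-\omega')+D(\omega+\omega')\right]
=\min(x,y)-\tfrac12\ln\left(1-e^{-2|x-y|}\right).
\label{kernel}
\ee
Let $u_c(x)$ be the contribution of the first term to the right-hand side
of eq.~(\ref{gap}). It satisfies
\be
u_c(0)=0,\qquad
u_c'(x)=\eta_c\gamma^2\int_0^\omega d\omega'F_c(\omega'),\qquad
u_c'(0)\simeq\eta_c\gamma^2\phi_c .
\label{u}
\ee

Let us estimate $\Phi_c-u_c$. The second term of eq.~(\ref{kernel}) is
integrable and of short range in $x-y$. It contributes $\gamma^2$ times a
local average of $\omega F_c$, in the same channel $c$. The modification
(c) of the kernel contributes $O(\gamma^2\Delta)$ for
$\omega\lesssim\Delta$, and falls as a power of $\Delta/\omega$ at higher
frequency. The same is true of $(Z_1-Z_8)\Delta$. Finally, (b) fails for
$\omega\gtrsim m_g$. This is an interval in $x$ of length $O(\ln g^{-1})$,
where $\omega F_c=O(u_c'(0))=O(\gamma^2\phi_c)$. It therefore affects
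$\phi_c$ at relative order $\gamma^2$, and it displaces the zero of $u_c$
by $O(\gamma^2)$. None of these effects enters at relative order $g$.

For $\omega\gg\Delta$ we have $\omega F_c\simeq u_c/Z$, and the two
channels decouple:
\be
u_c''\simeq-\frac{\eta_c\gamma^2}{Z(x)}\,u_c .
\label{ode}
\ee
The solutions which vanish at the origin are
\be
u_3\simeq\gamma\phi_3\,Z^{1/4}\sin\sigma,\qquad
u_6\simeq-\frac{\gamma\phi_6}{\sqrt2}\,Z^{1/4}\sinh\frac{\sigma}{\sqrt2},
\qquad \sigma(x)=\gamma\int_0^x\frac{dy}{\sqrt{Z(y)}},
\label{wkb}
\ee
where the normalization follows from eq.~(\ref{u}). Indeed, on substitution
in eq.~(\ref{ode}) the only term left over is
$u_c\,(Z^{1/4})''/Z^{1/4}=O(\gamma^4u_c)$.

We match these solutions to the nonlinear region at a frequency
$\omega\gg\Delta$ such that $X-x=O(\ln g^{-1})$. Below this frequency
eq.~(\ref{u}) gives $u_c'=O(\gamma^2\Delta)$, decreasing exponentially for
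$x>X$. So the gaps are constant up to $O(\gamma^2\Delta)$, and
\be
\int_0^\omega d\omega'F_r\simeq\Delta_r\ln\frac{2\omega}{\Delta_r}
=(X-x)\Delta_r-w_r,\qquad w_r=\Delta_r\ln\frac{\Delta_r}{\Delta}.
\ee
The term in $X-x$ is just the one produced by eq.~(\ref{ode}). The
functions (\ref{wkb}), continued to $x=X$, must therefore obey
\be
u_c(X)=Z(X)\Delta_c+O(\gamma^2\Delta),\qquad
u_c'(X)=-\eta_c\gamma^2w_c+O(\gamma^4\Delta),
\label{bc}
\ee
where, by eq.~(\ref{comp}),
\be
\frac{w_3}{\Delta}=\frac\ell3+O(\epsilon),\qquad
\frac{w_6}{\Delta}=\frac\ell3+\Big(1+\frac{2\ell}3\Big)\epsilon
+O(\epsilon^2).
\label{w}
\ee

In the antitriplet channel the ratio of the two conditions (\ref{bc}) is
\be
\frac{\gamma^2}{2Z}+\frac{\gamma}{\sqrt Z}\cot\sigma
=-\frac{\gamma^2\ell}{3}+O(\gamma^3)\qquad{\rm at}\ x=X .
\ee
For the solution without nodes it gives
\be
\sigma(X)=\frac\pi2+\gamma\Big(\frac12+\frac\ell3\Big)+O(\gamma^2).
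\label{sigma}
\ee
As a check, inserting $\sigma(X)=\gamma X-\gamma^3X^2/2+O(\gamma^2)$ we
recover the known gap \cite{Spatt,BLR},
\be
\Delta=2\Lambda\;2^{-1/3}\,e^{-(\pi^2+4)/8}\,e^{-\pi/2\gamma}\,[1+O(g)] .
\ee
We shall not need the $O(g)$ term here, because all our results are
expressed through $\Delta$ itself. We now have
\be
Z(X)\simeq1+\lambda,\qquad \lambda=\pi\gamma=\frac{g}{3\sqrt2},
\ee
and the first of the conditions (\ref{bc}) gives
\be
\phi_3\simeq\frac{\Delta}{\gamma}\,Z(X)^{3/4}
\simeq\frac{\Delta}{\gamma}\Big(1+\frac{3\lambda}{4}\Big).
\label{phi3}
\ee

In the sextet channel the second condition (\ref{bc}) reads
\be
\phi_6\left[Z^{-1/4}\cosh\frac{\sigma}{\sqrt2}
+\frac{\gamma}{\sqrt2}\,Z^{-3/4}\sinh\frac{\sigma}{\sqrt2}\right]_{x=X}
\simeq-w_6 .
\label{six}
\ee
At lowest order $\phi_6=-\ell\Delta/(3\cosh\theta)$. The first condition
then gives the sextet gap,
\be
\epsilon=\frac{\gamma\ell}{3\sqrt2}\tanh\theta+O(g^2)
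=\frac{g\ln2}{18\pi}\tanh\frac{\pi}{2\sqrt2}+O(g^2),
\label{eps}
\ee
which is $\sqrt2\tanh\theta\approx1.14$ times the value in
eq.~(\ref{old}). At the next order, by eq.~(\ref{sigma}), the bracket in
eq.~(\ref{six}) is
\[
\cosh\theta\left[1-\frac\lambda4
+\frac{\gamma}{\sqrt2}\Big(\frac32+\frac\ell3\Big)\tanh\theta\right],
\]
while eqs.~(\ref{w}) and (\ref{eps}) give
\[
w_6\simeq\frac{\ell\Delta}{3}\left[1
+\frac{\gamma}{\sqrt2}\Big(1+\frac{2\ell}{3}\Big)\tanh\theta\right].
\]
Therefore
\be
\phi_6\simeq-\frac{\ell\,\Delta}{3\cosh\theta}
\left[1+\frac\lambda4
-\frac{\gamma}{\sqrt2}\Big(\frac12-\frac\ell3\Big)\tanh\theta\right].
\label{phi6}
\ee
Notice that the next correction to $\Delta_6$ depends on the details of the
Meissner effect, through the first error term in eq.~(\ref{bc}). The
correction to $\phi_6$ does not, and it is $\phi_6$ that enters the masses.

\section{Decay constants}

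Let us couple a constant field $ht$, with $t$ a hermitian flavor matrix and
$\Tr t^2=1$, with opposite signs to the two chiralities. For traceless $t$,
eq.~(\ref{L}) gives an energy shift $-f_\pi^2h^2$ if the field is timelike,
and $v^2f_\pi^2h^2$ if it points along a space direction $\vec n$. For
$t=1/\sqrt3$ the same holds with $f_0$ and $v_0$. The color currents and
the changes of the gluon self-energy induced at first order in $h$ cancel
between the chiralities. We may thus linearize eq.~(\ref{SD}) at fixed $D$.

The field adds to $H$ a term $-ihW_T$, or $-ih(\vec v\cdot\vec n)W_S$, with
\be
W_T={\rm diag}(R_t,L_t)=s-b\,\tau_3,\qquad
W_S={\rm diag}(R_t,-L_t)=s\,\tau_3-b,
\label{W}
\ee
where $s=(L_t+R_t)/2$ and $b=(L_t-R_t)/2$. Let $\delta\hat g$ be the
self-consistent response to a source $W$, and define
\be
Q=\frac12\int_{-\infty}^\infty d\omega\,\delta\hat g,\qquad
q=\langle W,Q\rangle,\qquad
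\langle A,B\rangle=\frac12{\rm tr}\,AB .
\ee
The last trace is over color, flavor and Nambu indices, so that
$\langle W,W\rangle=3$. The difference between the susceptibilities of the
paired and of the normal phase is a convergent integral, in which one may
integrate over $\xi$ first. For each chirality it equals $-Nq$, times the
angular average $1/3$ in the spacelike case. The normal-phase
susceptibility is $3N[1+O(g^2)]$ for a timelike field. It vanishes for a
spacelike one, which is then a pure gauge. Hence
\be
f_\pi^2\simeq N(3-q_T),\qquad v^2f_\pi^2\simeq\frac N3\,q_S .
\label{fq}
\ee

The variation of $\hat g=H/\sqrt{H^2}$ between the subspaces $r,r'=1,8$ is
\be
\delta\hat g_{rr'}=
\frac{\delta H_{rr'}-\hat g_r\,\delta H_{rr'}\,\hat g_{r'}}
{Z_rE_r+Z_{r'}E_{r'}},\qquad
\hat g_r=\frac{\omega\tau_3+d_r\tau_1}{E_r}.
\label{dg}
\ee
Because $H(-\omega)=-\tau_3H(\omega)\tau_3$, the Nambu-diagonal parts of
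$\delta H$ and $\delta\hat g$ are even in $\omega$, and the off-diagonal
parts are odd. On odd functions the kernel is
$\frac12\ln|(\omega+\omega')/(\omega-\omega')|$, which is integrable in
$\ln\omega'$. The off-diagonal part of $\delta H$ is thus only
$O(\gamma^2)$.

The diagonal part of $\delta\hat g$ falls as $\Delta^2/|\omega|^3$, so that
only $\omega\sim\Delta$ matters. With an error $O(\gamma^2)$ we may then
take the gaps constant and put $Z_r=1+\lambda$ and $2\gamma^2D=\lambda$.
For Nambu-diagonal $Q$ the Fierz identity gives
$\sum_A{\cal T}_AQ{\cal T}_A=\frac32\Pi Q-\frac16Q$, where $\Pi$ projects
each Nambu block on the operators that act trivially on color. The
linearized equation becomes algebraic:
\be
(1+\lambda)\,Q\simeq{\cal I}\Big[W+\lambda\Big(\frac98\,\Pi Q
-\frac18\,Q\Big)\Big].
\label{alg}
\ee
It has the structure found by Larkin and Migdal and by Leggett for a
superfluid Fermi liquid \cite{LML}. By eq.~(\ref{dg}), the symmetric
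operator ${\cal I}$ multiplies the block $rr'$ by
\be
I=\int_0^\infty d\omega\,
\frac{E_rE_{r'}-\omega^2\mp d_rd_{r'}}{E_rE_{r'}(E_r+E_{r'})},
\ee
with the upper sign for the Nambu matrix $1$ and the lower one for
$\tau_3$. For $r=r'$ the two values are $0$ and $1$. For $r\neq r'$ we use
$(E_1+E_8)^{-1}=(E_1-E_8)/(\Delta_1^2-\Delta_8^2)$ together with
\[
\int_0^\infty\! d\omega\Big(E_1-E_8+\frac{\omega^2}{E_1}
-\frac{\omega^2}{E_8}\Big)=\frac{\Delta_1^2-\Delta_8^2}{2},\qquad
\int_0^\infty\! d\omega\Big(\frac1{E_8}-\frac1{E_1}\Big)
=\ln\frac{\Delta_1}{\Delta_8}.
\]
The two values are then $1-\kappa$ and $\kappa$, where
\be
\kappa=\frac12-\frac{\rho\ln\rho}{\rho^2-1},\qquad
\rho=\frac{\Delta_1}{\Delta_8}\simeq2+6\epsilon .
\ee

Put $Q_0={\cal I}W$. Covariance under the unbroken $SU(3)$, and the
symmetry between the two Nambu blocks, imply that $\Pi Q_0$ is proportional
to $W$. So $\Pi Q_0=\langle W,Q_0\rangle W/3$, and to first order in
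$\lambda$ eq.~(\ref{alg}) gives
\be
q=\langle W,Q_0\rangle-\lambda C,\qquad
C=\langle W,Q_0\rangle-\frac38\langle W,Q_0\rangle^2
+\frac18\langle Q_0,Q_0\rangle .
\label{q}
\ee

For the singlet, $Q_0=0$ in the timelike case and $Q_0=W$ in the spacelike
case. In both cases $C=0$, and
\be
f_0^2\simeq\frac{3\mu^2}{2\pi^2},\qquad v_0^2\simeq\frac13 .
\label{f0}
\ee
The cancellation $3-\frac{27}8+\frac38=0$ between self-energy and vertex is
the one required by the $U(1)$ Ward identity, and it checks the
coefficients in eq.~(\ref{alg}).

For the octet, $s$ and $b$ are orthogonal, and each has squared norm $3/2$.
The operator $b$ acts within the octet. The operator $s$ maps the
normalized singlet $1/\sqrt3$ to $t/\sqrt3$, so that its singlet-octet part
has squared norm $2/3$. Thus $W$ splits into three orthogonal eigenvectors
of ${\cal I}$:
\begin{center}
\begin{tabular}{lccc}
\hline
 & squared norm & $I$ for $W_T$ & $I$ for $W_S$\\
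\hline
$b$ & $3/2$ & $1$ & $0$\\
octet-octet part of $s$ & $5/6$ & $0$ & $1$\\
singlet-octet part of $s$ & $2/3$ & $1-\kappa$ & $\kappa$\\
\hline
\end{tabular}
\end{center}
We find $\langle W,Q_0\rangle=p$ for $W_S$ and $3-p$ for $W_T$, with
\be
p=\frac56+\frac{2\kappa}3\simeq\frac{21-8\ell}{18}
+\frac49(5\ell-3)\,\epsilon .
\ee
Since the squared norms add up to 3, the expression for $C$ is unchanged
under $I\to1-I$. It is therefore the same in the two cases, and at $\rho=2$
it equals
\be
C=p-\frac38p^2+\frac18\Big(\frac56+\frac{2\kappa^2}{3}\Big)
=\frac{25}{32}-\frac{\ell}{9}-\frac{\ell^2}{27}\approx0.686 .
\ee
Eq.~(\ref{fq}) gives $f_\pi^2\simeq N(p+\lambda C)$ and
$3v^2f_\pi^2\simeq N(p-\lambda C)$, that is
\begin{align}
f_\pi^2&\simeq\frac{21-8\ell}{36\pi^2}\,\mu^2\,(1+c_f\,g),\label{fpi}\\
c_f&=\frac{1}{21-8\ell}\left[3\sqrt2\,C
+\frac{4\ell(5\ell-3)}{9\pi}\tanh\theta\right]\approx0.191,\nonumber\\
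v^2&\simeq\frac13\left(1-\frac{6\sqrt2\,C}{21-8\ell}\,g\right)
\approx\frac13\,(1-0.377\,g).\label{vel}
\end{align}
The leading terms agree with eq.~(\ref{oldf}).

\section{Mass terms}

The invariants in eq.~(\ref{LM}) come from the scattering of two
right-handed quarks into two left-handed ones \cite{Smass}. On the Fermi
surface, for a scattering angle $\Theta$, the helicity-flip matrix element
of the charge density has modulus $(m_i/\mu)\sin(\Theta/2)$, and that of
the spatial current vanishes. Two flips cancel the angular dependence of
the Coulomb denominator $4\mu^2\sin^2(\Theta/2)$. What remains is the
contact interaction of ref.~\cite{Smass} between spin-zero pairs, with
strength
\be
\frac{g^2m_im_j}{4\mu^4}\sum_AT_A\otimes T_A .
\label{contact}
\ee
The color factor is $-2/3$ for the antitriplet and $1/3$ for the sextet.
The pair amplitude for colors $a,b$ and flavors $i,j$ is
\be
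N\left[\phi_3(\delta_{ai}\delta_{bj}-\delta_{aj}\delta_{bi})
+\phi_6(\delta_{ai}\delta_{bj}+\delta_{aj}\delta_{bi})\right].
\ee
The shift of the vacuum energy is one half of the matrix element of
(\ref{contact}) between the left-handed and the right-handed amplitudes,
plus its conjugate. The squares of the two tensors, weighted with $m_im_j$,
are $2[(\Tr M)^2\mp\Tr M^2]$. Comparison with eq.~(\ref{LM}) gives
\be
a_3\simeq\frac{g^2\phi_3^2}{24\pi^4},\qquad
a_6\simeq\frac{g^2\phi_6^2}{48\pi^4}.
\label{match}
\ee
The common sign is a convention, since it is reversed by $U\to iU$.

We have to verify that eq.~(\ref{match}) has no corrections of relative
order $g$. Hard loops change (\ref{contact}) at relative order $g^2$. So
does Debye screening: the amplitude has no forward singularity, and its
angular average changes by $O((m_g^2/\mu^2)\ln(\mu/m_g))$. Self-energies
and ladders within one pair are already contained in $\phi_c$.

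There remain the gluons exchanged between the two pairs. A single magnetic
gluon does not contribute, because the correlator of a scalar diquark with
a transverse current vanishes by rotational invariance. Electric gluons are
screened and cannot give $\ln\Delta$. Multiple soft exchanges join quarks
with independent Fermi velocities, and are suppressed according to (a).

Finally, the $O(g^2)$ corrections to $a_3$ cannot feed into the smaller
coefficient $a_6$. Gluons do not change flavor. A flavor-sextet bilinear
therefore gets an expectation value only through $\Phi_6$ or through the
terms nonlinear in the gap at $\omega\sim\Delta$, and both are included in
$\phi_6$.

Inserting eqs.~(\ref{phi3}) and (\ref{phi6}) we obtain
\begin{align}
a_3&\simeq\frac{3\Delta^2}{4\pi^2}\left(1+\frac{g}{2\sqrt2}\right),
\label{a3}\\
a_6&\simeq\frac{g^2\ell^2\Delta^2}{432\,\pi^4\cosh^2\theta}
\left[1+\left(\frac1{6\sqrt2}-\frac{3-2\ell}{18\pi}\tanh\theta\right)g\right].
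\label{a6}
\end{align}
The two correction factors are approximately $1+0.354\,g$ and $1+0.095\,g$.
The leading term of $a_3$ agrees with eq.~(\ref{old}). For $a_6$,
eq.~(\ref{old}) gives $g^2\ell^2\Delta^2/1728\pi^4$, and our leading term
is larger by $4/\cosh^2\theta\approx1.41$. A factor $2\tanh^2\theta$ is due
to the sextet gap (\ref{eps}). The remaining factor $2/\sinh^2\theta$
arises because eq.~(\ref{old}) amounts to setting
$|\phi_6|=\Delta_6/\gamma$, as for the antitriplet, whereas the solution
(\ref{wkb}) has $|\phi_6|=\sqrt2\,\Delta_6/(\gamma\sinh\theta)$.

We can now write the masses. In the absence of kaon condensation the vacua
found in ref.~\cite{KKS} are $U_0=1$ and $U_0=i\,{\rm diag}(1,1,-1)$. In
either case put $MU_0={\rm diag}(z_u,z_d,z_s)$, so that all products
$z_iz_j$ are real. Under a rotation of $U$ by a small angle $\alpha$ in the
flavor plane $ij$, the quantities $(\Tr MU)^2$ and $\Tr(MU)^2$ change by
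$-(z_i+z_j)(z_i+z_j+z_k)\alpha^2$ and $-(z_i+z_j)^2\alpha^2$, where $k$ is
the third flavor. The kinetic term is $f_\pi^2\dot\alpha^2/2$. The flavored
mesons therefore have rest energies $M_{ij}\pm(m_i^2-m_j^2)/2\mu$, with
\be
M_{ij}^2=(z_i+z_j)\left[(B_3-B_6)z_k-2B_6(z_i+z_j)\right],
\label{masses}
\ee
and $B_c=4a_c/f_\pi^2$. By eqs.~(\ref{fpi}), (\ref{a3}) and (\ref{a6}),
\begin{align}
B_3&\simeq\frac{108}{21-8\ell}\,\frac{\Delta^2}{\mu^2}\,(1+0.163\,g),
\label{B3}\\
B_6&\simeq\frac{g^2\ell^2}{3\pi^2(21-8\ell)\cosh^2\theta}\,
\frac{\Delta^2}{\mu^2}\,(1-0.096\,g).\label{B6}
\end{align}
For the neutral modes we set $U=U_0\,{\rm diag}(e^{i\alpha_i})$ and
$\bar\alpha=\frac13\sum_i\alpha_i$. Their quadratic lagrangian at zero
momentum is given by
\begin{align}
\frac{4{\cal L}}{f_\pi^2}={}&\sum_i(\dot\alpha_i-\dot{\bar\alpha})^2
+\frac{3f_0^2}{f_\pi^2}\,\dot{\bar\alpha}^2\nonumber\\
&-2(B_3-B_6)\sum_{i<j}z_iz_j(\alpha_i+\alpha_j)^2
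+8B_6\sum_iz_i^2\alpha_i^2 ,
\label{neutral}
\end{align}
in which every coefficient is now known through relative order $g$.

Let us return to the case of ref.~\cite{CG2}, $m_u=m_d=0$ and $m_s\neq0$.
With $\mu_s=m_s^2/2\mu$, the static energy following from eq.~(\ref{L})
depends on a single matrix element of $U$:
\be
{\cal E}=\frac{f_\pi^2}{2}\left[2B_6m_s^2\,{\rm Re}\,U_{33}^2
-\mu_s^2\left(1-|U_{33}|^2\right)\right].
\ee
At fixed $|U_{33}|$ it is smallest for imaginary $U_{33}$, and it is then
linear in $|U_{33}|^2$. The global minimum is at $U_{33}=\pm i$ for
$m_s<m_s^*$ and at $U_{33}=0$ for $m_s>m_s^*$, where
\be
m_s^*=\sqrt{8B_6}\;\mu\simeq0.0545\,g\Delta\,(1-0.048\,g).
\ee
At this point there is a first-order transition to a maximal kaon
condensate. The boundary $m_{u,d}\propto m_s^3$ of ref.~\cite{KKS}, derived
for $a_6m_s\ll a_3m_{u,d}$, thus does not continue to the origin.

For $m_s<m_s^*$, eqs.~(\ref{masses}) and (\ref{neutral}) give a mass to the
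four kaons and to one neutral meson:
\begin{align}
M_K&=\sqrt{2B_6}\;m_s\simeq0.0272\,\frac{g\,m_s\Delta}{\mu}\,(1-0.048\,g),\\
\frac{M_\eta^2}{M_K^2}&=\frac43\left(2+\frac{f_\pi^2}{f_0^2}\right)
\simeq3.048+0.073\,g .
\end{align}
The kaon rest energies are $M_K\pm\mu_s$. The other four pseudoscalars are
massless, as they must be, since the $U(2)_L\otimes U(2)_R$ symmetry of the
light quarks is spontaneously broken to $U(2)$.

\section{Conclusions}

We have determined all the constants of the pseudoscalar lagrangian
(\ref{L}) through relative order $g$, in terms of the physical gaps. The
squared masses due to the antitriplet condensate increase by a factor
$1+0.163\,g$. The octet becomes slower than the singlet, whose velocity
stays at $1/\sqrt3$. The invariant of order $m_s^2$ called for in
ref.~\cite{CG2} is the sextet term of ref.~\cite{KKS}. Its leading
coefficient is about $41\%$ larger than previously found, and we have
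obtained its first correction as well. The neglected terms are of relative
order $g^2$, up to logarithms of $g$. They are small at asymptotic density,
but they need not be so at the densities of compact stars, where $g$ is
larger than one.

\end{document}
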